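\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{previewA}{Theorem \ref{thm:ed-g}}
\newtheorem*{previewB}{Theorem \ref{thm:oracles}}
\newtheorem*{previewC}{Theorem \ref{thm:coarse}}
\newtheorem*{previewD}{Theorem \ref{thm:all}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{observation}[lemma]{Observation}

\DeclareMathOperator{\dom}{dom}
\newcommand{\ked}{\mathrm{ed}}
\newcommand{\kg}{\mathrm{g}}
\newcommand{\kc}{\mathrm{c}}
\newcommand{\kd}{\mathrm{d}}
\newcommand{\kod}{\mathrm{od}}
\newcommand{\ule}[1]{\leq^{\mathrm{u}}_{#1}}
\newcommand{\nle}[1]{\leq^{\mathrm{n}}_{#1}}
\newcommand{\notule}[1]{\nleq^{\mathrm{u}}_{#1}}
\newcommand{\notnle}[1]{\nleq^{\mathrm{n}}_{#1}}

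\begin{document}

\title{The Implications Between Notions of Dense Reducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Generic, coarse, dense and effective dense reducibility each express the idea that knowing one function almost everywhere lets us compute another almost everywhere. Astor, Hirschfeldt and Jockusch asked which of these reducibilities imply which others, and whether dense reducibility can equivalently be defined using oracles in place of enumeration operators. We answer both questions in their uniform and non-uniform versions. Effective dense reducibility implies generic reducibility, and no other implication holds among the four. The two definitions of dense reducibility are inequivalent, the one using enumeration operators being strictly stronger. We also show that every combination of the five resulting notions which respects these two implications is realized by a pair of arithmetical sets. The proofs build on Gerdes's analysis of the density $0$ sets that hide changes to an oracle.
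\end{abstract}

\maketitle

\section{Introduction}

An algorithm which is correct on a set of density $1$ can fail in several ways on the remaining inputs. It may diverge (generic computability \cite{KMSS,JS}), give wrong answers (coarse computability \cite{JS}), do either (dense computability \cite{AHJ}), or announce that it has no answer (effective dense computability \cite{AHJ}). Each notion has a uniform and a non-uniform reducibility attached to it, and the resulting degrees have been studied in, among other places, \cite{AHJ,DI,Ger,Hir,HJKS,Ig1,Ig2,Roy}. We abbreviate the four notions by $\kg$, $\kc$, $\kd$ and $\ked$.

The implications between the notions of \emph{computability} are known to be exactly
\[
\ked\Rightarrow\kg,\qquad \ked\Rightarrow\kc,\qquad \ked\Rightarrow\kd,\qquad \kg\Rightarrow\kd,\qquad \kc\Rightarrow\kd .
\]
These are therefore the only implications that could hold between the \emph{reducibilities}. Astor, Hirschfeldt and Jockusch \cite[\S7]{AHJ} asked which implications do hold and, more generally, how their two new reducibilities fit among those compared by Dzhafarov and Igusa \cite{DI}.

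They also asked about the definition of dense reducibility itself. A partial function can be given to an algorithm through an enumeration operator, or as an oracle which reveals its values over time. For generic reducibility the choice makes no difference, by \cite{Ig1} in the uniform case and \cite[\S3]{AHJ} in the non-uniform case. For dense reducibility this was left open. We reserve $\kd$ for the definition by enumeration operators and write $\kod$ for the definition by oracles. As far as we know, neither question has been settled since.

We now state our results, writing $\ule{r}$ and $\nle{r}$ for uniform and non-uniform reducibility of kind $r$. One of the five implications is true.

\begin{previewA}
For all $f,h\in\omega^\omega$, if $f\ule{\ked}h$ then $f\ule{\kg}h$, and if $f\nle{\ked}h$ then $f\nle{\kg}h$.
\end{previewA}

It is easy to see that $\kd$ implies $\kod$. The next theorem refutes the converse in both versions at once.

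\begin{previewB}
There are sets $A,B\leq_T\emptyset''$ such that $A\ule{\kod}B$ and $A\ule{\kc}B$ but $A\notnle{\kd}B$.
\end{previewB}

In particular, coarse reducibility does not imply dense reducibility. Switching to the oracle definition does not repair this.

\begin{previewC}
There are c.e.\ sets $A\ule{\kc}B$ such that $B$ is generically computable and $A$ is not densely computable. In particular, $A\notnle{\kod}B$.
\end{previewC}

Our last theorem completes the picture. Call $T\subseteq\{\ked,\kg,\kc,\kd,\kod\}$ \emph{closed} if $\ked\in T$ implies $\kg\in T$ and $\kd\in T$ implies $\kod\in T$. There are $18$ closed sets.

\begin{previewD}
For every closed $T$ there are arithmetical sets $A,B$ such that $A\ule{r}B$ for all $r\in T$ and $A\notnle{r}B$ for all $r\notin T$. Moreover, the implications between the ten reducibilities are exactly those generated by the following: uniform implies non-uniform and, in each version, $\ked$ implies $\kg$ and $\kd$ implies $\kod$.
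\end{previewD}

For instance, even having uniform reductions of the other four kinds simultaneously does not give a non-uniform dense reduction.

Our main tool comes from Gerdes \cite{Ger}, who proved that every coarse degree of a function contains a set while some effective dense degrees do not. He traced the difference to the following distinction. Given a family of modifications of a function, it is one thing for each to be small and quite another for a single small set to hide all of them. In Theorem \ref{thm:oracles} we encode the same data twice, so that one encoding has the stronger property and the other only the weaker. Theorem \ref{thm:ed-g} uses the density $0$ forcing conditions from the same paper.

Among the non-implications, the failure of $\kg\Rightarrow\kd$ already follows from Igusa's theorem \cite{Ig2} that every hyperarithmetic set can be recovered from the generic descriptions of some set of density $1$. We claim no novelty for that case, and we reuse his coding in \S\ref{sec:patterns}. Other debts are noted where they arise.

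\section{Definitions}

\subsection{Standard Notation}

We identify sets with their characteristic functions and partial functions with their graphs. In set theoretic expressions a binary string $\tau$ stands for $\tau^{-1}(1)$. The length of $\tau$ is $|\tau|$, extension is written $\sigma\preceq\tau$, and concatenation is written by juxtaposition. The cardinality of a set $X$ is $\#X$.

The $e$-th partial computable function is $\varphi_e$ and the $e$-th Turing functional is $\Phi_e$, with $\Phi_e(X;x)$ its value on oracle $X$ and input $x$. A computation from a finite string converges only if all its queries lie in the domain of the string. We write $W(p)$ for the result of applying an enumeration operator $W$ to the graph of $p$. Recall that $p\subseteq q$ implies $W(p)\subseteq W(q)$, and that every element of $W(p)$ is already produced by a finite part of $p$.

A set $G$ is $2$-generic if for every $\Sigma^0_2$ set $D$ of strings some initial segment of $G$ either lies in $D$ or has no extension in $D$. Thus $G$ meets every $\Sigma^0_2$ set which is dense above an initial segment of $G$. There is a $2$-generic $G\leq_T\emptyset''$.

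\subsection{Density}

Let $\rho_l(S)=\#(S\cap[0,l))/l$, with $\rho_0(S)=0$. The density of $S$ is $\lim_l\rho_l(S)$ if this limit exists. We call $I_n=[2^n,2^{n+1})$ the $n$-th \emph{block} and put $\delta_n(S)=2^{-n}\#(S\cap I_n)$. We use the following standard fact (see, e.g., \cite[\S5.2]{Ger}) without further mention.

\begin{observation}
$S$ has density $0$ iff $\lim_n\delta_n(S)=0$.
\end{observation}

Indeed, $\delta_n(S)\leq2\rho_{2^{n+1}}(S)$, while $\rho_l(S)\leq2^{-n}+\sum_{m\leq n}2^{m-n}\delta_m(S)$ for $l\in I_n$.

\subsection{Descriptions and Reducibilities}

Following \cite{Ger}, $f^{\Box S}$ is the function equal to the special symbol $\Box$ on $S$ and to $f$ elsewhere. For a binary string $\tau$ we define the string $f^{\Box\tau}$ of length $|\tau|$ in the same way. This makes sense for partial $f$ provided $\tau^{-1}(0)\subseteq\dom f$.

\begin{definition}
Let $f\in\omega^\omega$. There are five kinds of description of $f$.
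\begin{itemize}
\item[($\kd$)] A \emph{dense description} is a partial function $p$ such that $\{x: p(x){\downarrow}=f(x)\}$ has density $1$.
\item[($\kg$)] A \emph{generic description} is a dense description $p$ with $p\subseteq f$.
\item[($\kc$)] A \emph{coarse description} is a total dense description.
\item[($\ked$)] An \emph{effective dense description} is a function $f^{\Box S}$ where $S$ has density $0$.
\item[($\kod$)] A \emph{dense oracle} is a set $P$ of triples such that $\{(x,v):\exists s\,\langle x,v,s\rangle\in P\}$ is a dense description.
\end{itemize}
We say $f$ is densely (generically, coarsely) computable if it has a partial computable description of that kind.
\end{definition}

\begin{definition}
For $r\in\{\ked,\kc,\kod\}$ we write $f\nle{r}h$ if every description of $h$ of kind $r$ is taken by some Turing functional to a description of $f$ of kind $r$. For $r\in\{\kg,\kd\}$ the definition is the same with enumeration operators in place of Turing functionals. We write $f\ule{r}h$ if one functional or operator works for all descriptions.
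\end{definition}

These agree with the definitions in \cite[\S3]{AHJ}. We record some immediate consequences.

\begin{observation}\label{obs:basic}\leavevmode
\begin{enumerate}
\item An oracle $X$ computes a dense oracle for $f$ iff some dense description of $f$ is partial computable in $X$. Both directions are uniform.
\item In each version, $\kd$ implies $\kod$.
\item Each of the ten reducibilities is a preorder in which $\oplus$ gives least upper bounds.
\item If $N$ has density $0$ or $1$ then $N\ule{r}B$ for all $B$ and all $r\in\{\kc,\kd,\kod\}$.
\end{enumerate}
\end{observation}

For (2), note that a dense oracle enumerates the description $p$ it presents, and hence enumerates $W(p)$.

\section{From Effective Dense to Generic Reductions}

\begin{theorem}\label{thm:ed-g}
For all $f,h\in\omega^\omega$, if $f\ule{\ked}h$ then $f\ule{\kg}h$, and if $f\nle{\ked}h$ then $f\nle{\kg}h$.
\end{theorem}

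From a generic description $p$ of $h$ we cannot recognize the places where a $\Box$ is needed. However, we can enumerate the finite strings which put a $\Box$ in at least those places, and run an effective dense reduction on all of them. In the non-uniform case some of these runs may give wrong answers. We exclude them by finding a condition which forces correctness.

\subsection{Zero Density Conditions}

Say that a binary string $\tau$ \emph{obeys} $(\sigma,k)$ if $\tau\succeq\sigma$ and $\rho_l(\tau)\leq2^{-k}$ whenever $|\sigma|\leq l\leq|\tau|$. This is the extension relation of \cite[\S4.1]{Ger}. Similar constraints appear in the cone avoidance argument of \cite[\S3]{HJKS}.

\begin{definition}
$W_{e,\sigma,k}$ is the enumeration operator which, given $p$, enumerates $(x,v)$ whenever $v\in\omega$ and there is a $\tau$ obeying $(\sigma,k)$ with $\tau^{-1}(0)\subseteq\dom p$ and $\Phi_e(p^{\Box\tau};x){\downarrow}=v$.
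\end{definition}

Fix $f$, $h$ and a generic description $p$ of $h$, and let $Z=\omega\setminus\dom p$. Say that $\tau$ \emph{covers} $Z$ if $Z\cap[0,|\tau|)\subseteq\tau$. Say that $\tau$ is \emph{$e$-bad} if it covers $Z$ and $\Phi_e(h^{\Box\tau};x){\downarrow}\in\omega\setminus\{f(x)\}$ for some $x$.

\begin{lemma}\label{lem:operator}
Suppose that no $e$-bad string obeys $(\sigma,k)$. Suppose also that $S\supseteq Z$ extends $\sigma$, that $\rho_l(S)\leq2^{-k}$ for all $l\geq|\sigma|$, and that $\Phi_e(h^{\Box S})$ is an effective dense description of $f$. Then $W_{e,\sigma,k}(p)$ is a generic description of $f$.
\end{lemma}

\begin{proof}
The strings $\tau$ used by the operator are exactly those which obey $(\sigma,k)$ and cover $Z$, and for them $p^{\Box\tau}=h^{\Box\tau}$. None is $e$-bad, so $W_{e,\sigma,k}(p)\subseteq f$. They include all sufficiently long initial segments of $S$. Hence the domain of $W_{e,\sigma,k}(p)$ contains $\{x:\Phi_e(h^{\Box S};x)\neq\Box\}$, which has density $1$.
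\end{proof}

\subsection{Verification}

\begin{proof}[Proof of Theorem \ref{thm:ed-g}]
Suppose first that $\Phi_e$ witnesses $f\ule{\ked}h$. If $\tau$ covers $Z$ then $\tau\cup Z$ is a set of density $0$ extending $\tau$, so $\tau$ is not $e$-bad. Lemma \ref{lem:operator} therefore applies with $\sigma$ empty, $k=0$ and $S=Z$. The resulting operator does not depend on $p$.

Now suppose $f\nle{\ked}h$. We build strings $\sigma_0\prec\sigma_1\prec\cdots$ which cover $Z$ and satisfy
\begin{equation}\label{eq:invariant}
\rho_l(\sigma_e\cup Z)\leq2^{-e}\quad\text{for all }l\geq|\sigma_e|.
\end{equation}
Let $\sigma_0$ be empty. Given $\sigma_e$, let $\tau_e$ be an $e$-bad string obeying $(\sigma_e,e)$ if there is one, and let $\tau_e=\sigma_e$ otherwise. In either case $\tau_e$ obeys $(\sigma_e,e)$ and covers $Z$. So for all $l\geq|\sigma_e|$ we have
\begin{equation}\label{eq:double}
\rho_l(\tau_e\cup Z)\leq\rho_l(\tau_e)+\rho_l(Z)\leq2^{1-e}.
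\end{equation}
As $\tau_e\cup Z$ has density $0$, there is an $m>|\tau_e|$ such that $\rho_l(\tau_e\cup Z)\leq2^{-e-1}$ for all $l\geq m$. Let $\sigma_{e+1}$ be the initial segment of $\tau_e\cup Z$ of length $m$. Then $\sigma_{e+1}\cup Z=\tau_e\cup Z$, so \eqref{eq:invariant} is preserved.

Let $S=\bigcup_e\sigma_e$. Then $S\supseteq Z$, and $\rho_l(S)=\rho_l(\tau_e\cup Z)$ whenever $l\leq|\sigma_{e+1}|$. By \eqref{eq:double}, $S$ has density $0$. Hence $\Phi_e(h^{\Box S})$ is an effective dense description of $f$ for some $e$.

Since $\tau_e\prec S$, the string $\tau_e$ is not $e$-bad. So no $e$-bad string obeys $(\sigma_e,e)$, and $\tau_e=\sigma_e$. Finally, $\rho_l(S)\leq2^{-e}$ for all $l\geq|\sigma_e|$. For $l\leq|\sigma_{e+1}|$ this is \eqref{eq:invariant}, and for larger $l$ it follows from \eqref{eq:double} at the later stages. By Lemma \ref{lem:operator}, $W_{e,\sigma_e,e}(p)$ is a generic description of $f$.
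\end{proof}

\section{Dense Oracles and Enumeration Operators}\label{sec:oracles}

\begin{theorem}\label{thm:oracles}
There are sets $A,B\leq_T\emptyset''$ such that $A\ule{\kod}B$ and $A\ule{\kc}B$ but $A\notnle{\kd}B$.
\end{theorem}

\subsection{Basic Approach}

Each block will carry a binary string $y$. The set $A$ writes out $y$ with each bit repeated equally often, while $B$ writes out a code for $y$. Most of the code will determine most of $y$. So a Turing functional can commit to the first string that fits what it has seen.

Call two strings of the same length \emph{neighbors} if they differ in exactly one place. We arrange that a single small set hides all the changes to the code that result from replacing $y$ by a neighbor. If we erase that set, what remains is extended by the code of every neighbor of $y$. By monotonicity, whatever an enumeration operator asserts about $y$ at that point it must also assert about all its neighbors. But no small set hides the corresponding changes to $A$, since together they fill the block.

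\subsection{A Finite Code}

Each bit of our code records on which half of a cycle a shifted subset sum of $y$ falls. Such maps are familiar from locality sensitive hashing \cite{DIIM} and universal quantization \cite{Bou}.

\begin{definition}
Let $L\geq2$ be a power of $2$, let $m=2L^3$, and let $\Omega_L=\{0,1\}^m\times[0,2L)$ carry the uniform probability measure $\mu$. Define $\chi\colon\mathbb{Z}\to\{0,1\}$ by $\chi(u)=\lfloor u/L\rfloor\bmod2$. For $y\in\{0,1\}^m$ define $E_y\colon\Omega_L\to\{0,1\}$ and $K_y\subseteq\Omega_L$ by
\[
E_y(w,t)=\chi(t+w\cdot y),\qquad K_y=\{(w,t): t+w\cdot y\equiv0\text{ or }-1\pmod L\}.
\]
The inner product is taken in $\mathbb{Z}$.
\end{definition}

\begin{lemma}\label{lem:code}
For all $y,y'\in\{0,1\}^m$ the following hold.
\begin{enumerate}
\item $\mu(K_y)=2/L$.
\item If $y$ and $y'$ are neighbors then $E_y$ and $E_{y'}$ agree outside $K_y$.
\item If $y$ and $y'$ differ in at least $m/L$ places then $\mu(E_y\neq E_{y'})>1/4$.
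\end{enumerate}
\end{lemma}

\begin{proof}
For each $w$ exactly four of the $2L$ values of $t$ put $(w,t)$ in $K_y$, which gives (1). For (2), note that $|w\cdot y-w\cdot y'|\leq1$, and that $\chi(u-1)=\chi(u)=\chi(u+1)$ unless $u\equiv0$ or $-1\pmod L$.

For (3), suppose $y$ and $y'$ differ in $k\geq m/L=2L^2$ places. Fix $w$, let $\Delta=w\cdot(y'-y)$, and let $a\in[0,L]$ be the distance from $\Delta$ to $2L\mathbb{Z}$. Modulo $2L$, the function $\chi$ is the indicator of an arc of length $L$. So $\chi(u)\neq\chi(u+\Delta)$ for exactly $2a$ of the $2L$ residues $u$. Since $1-\cos\theta\leq\theta$ for $\theta\geq0$, the proportion of $t$ with $E_y(w,t)\neq E_{y'}(w,t)$ is
\[
\frac aL\geq\frac{1-\cos(\pi a/L)}{\pi}=\frac{1-\cos(\pi\Delta/L)}{\pi}.
\]
Now let $w$ be uniformly random. Then $\Delta$ is a sum of $k$ independent terms, each uniform on $\{0,1\}$ or on $\{0,-1\}$. Using $\cos\theta\leq e^{-\theta^2/2}$ on $[0,\pi/2]$ we get
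\[
\mathbb{E}\cos(\pi\Delta/L)\leq\bigl|\mathbb{E}\,e^{i\pi\Delta/L}\bigr|=\cos\Bigl(\frac{\pi}{2L}\Bigr)^k\leq e^{-\pi^2k/(8L^2)}\leq e^{-\pi^2/4}<\frac1{10}.
\]
Hence $\mu(E_y\neq E_{y'})>9/(10\pi)>1/4$.
\end{proof}

\subsection{Building the Sets}

As in \cite[\S5]{Ger}, we spread each code over a block by repetition. Note that $\#\Omega_2=2^{18}$. For $n\geq18$ let $L_n\geq 2$ be the largest power of $2$ with $\#\Omega_{L_n}\leq2^n$, and let $m_n=2L_n^3$. Then $L_n\to\infty$. Both $m_n$ and $\#\Omega_{L_n}$ divide $2^n$, so we may fix uniformly computable surjections
\[
j_n\colon I_n\to[0,m_n),\qquad \nu_n\colon I_n\to\Omega_{L_n},
\]
each of which has fibers of constant size.

\begin{definition}
Given $G\in2^\omega$, cut $G$ into consecutive segments $y_nz_n$ for $n\geq18$, where $y_n\in\{0,1\}^{m_n}$ and $z_n\in\{0,1\}$. Let $A_G$ and $B_G$ be empty below $2^{18}$, and for $x\in I_n$ with $n\geq18$ let
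\[
A_G(x)=y_n(j_n(x)),\qquad B_G(x)=E_{y_n}(\nu_n(x)).
\]
Let $p_G$ be the partial function obtained from $B_G$ by removing $\nu_n^{-1}(K_{y_n})$ from its domain for each $n$ with $z_n=1$.
\end{definition}

Clearly $A_G,B_G\leq_TG$. By part (1) of Lemma \ref{lem:code}, $p_G$ is a generic description of $B_G$, and hence a dense description.

\subsection{Verification}

\begin{lemma}\label{lem:decode}
For every $G$ we have $A_G\ule{\kod}B_G$ and $A_G\ule{\kc}B_G$.
\end{lemma}

\begin{proof}
Let $q$ be a dense description of $B_G$. Call $y\in\{0,1\}^{m_n}$ a \emph{candidate at $n$} if $q(x){\downarrow}=E_y(\nu_n(x))$ for more than $7/8$ of the $x\in I_n$. The codes of two candidates agree on more than $3/4$ of $\Omega_{L_n}$. By part (3) of Lemma \ref{lem:code}, the candidates then differ in fewer than $m_n/L_n$ places.

For all large $n$ the string $y_n$ is a candidate. For such $n$ and any candidate $y$, the function $y\circ j_n$ therefore differs from $A_G$ on less than a $1/L_n$ fraction of $I_n$. So we obtain a dense description of $A_G$ as long as, on almost every block, we output $y\circ j_n$ for some candidate $y$.

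A dense oracle presenting $q$ can enumerate the candidates at $n$. We use the first to appear, and diverge on $I_n$ if none does. If $q$ is total and is given as an oracle then we can decide which strings are candidates. We use the least, and output $0$ on $I_n$ if there is none. In both cases we output $0$ below $2^{18}$.
\end{proof}

An enumeration operator may consult later blocks before it answers on $I_n$. We deal with this by choosing one continuation that serves for all possible contents of $I_n$. A similar use of a common extension is made in \cite[\S4.5]{Ger}.

\begin{lemma}\label{lem:no-operator}
If $G$ is $2$-generic then there is no enumeration operator $W$ such that $W(p_G)$ is a dense description of $A_G$.
\end{lemma}

\begin{proof}
A \emph{condition} is a string $\sigma$ consisting of segments $y_nz_n$ for $18\leq n<\ell(\sigma)$. It determines the restrictions $A_\sigma$ and $p_\sigma$ of $A_G$ and $p_G$ to $[0,2^{\ell(\sigma)})$ for any $G\succ\sigma$. Fix $W$. For $N\geq18$ let $D_N$ be the set of conditions $\sigma$ satisfying one of the following.
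\begin{enumerate}
\item[(a)] For some $x$, both $(x,0)$ and $(x,1)$ are in $W(p_\sigma)$.
\item[(b)] There is an $n$ with $N\leq n<\ell(\sigma)$ such that, for every condition $\tau\succeq\sigma$, at most half of the $x\in I_n$ satisfy $(x,A_\sigma(x))\in W(p_\tau)$.
\end{enumerate}
Clause (a) is $\Sigma^0_1$ and clause (b) is $\Pi^0_1$.

Suppose $G$ meets every $D_N$. If it ever does so by (a) then $W(p_G)$ is not a function. Otherwise, since each finite part of $W(p_G)$ lies in $W(p_\tau)$ for some $\tau\prec G$, there are infinitely many $n$ such that $W(p_G)$ is correct on at most half of $I_n$. So it suffices to show that each $D_N$ is dense.

Any string extends to a condition $\sigma$ with $n=\ell(\sigma)\geq N$. Let $\eta$ range over the finite sequences of segments for blocks $n+1,n+2,\ldots$, and for $y\in\{0,1\}^{m_n}$ and $z\in\{0,1\}$ put
\[
V(y,z,\eta)=W(p_{\sigma yz\eta})\cap(I_n\times\{0,1\}).
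\]
The sum $\sum_{y,z}\#V(y,z,\eta)$ is bounded independently of $\eta$, so we can fix an $\eta$ which maximizes it. Write $V(y,z)$ for $V(y,z,\eta)$. Extending $\eta$ can only enlarge these sets, so by maximality
\begin{equation}\label{eq:stable}
V(y,z,\eta')=V(y,z)\quad\text{for all }y,z\text{ and all }\eta'\succeq\eta.
\end{equation}
If some $V(y,0)$ is not a function then $\sigma y0\eta$ satisfies (a). So assume that each $V(y,0)$ is a function.

Say that $y$ \emph{succeeds at} $x\in I_n$ if $(x,y(j_n(x)))\in V(y,1)$. Fix $x$, and let $y$ and $y'$ be neighbors which differ at $j_n(x)$. We have $p_{\sigma y1\eta}\subseteq p_{\sigma y0\eta}$ by definition. Since $E_{y'}$ and $E_y$ agree outside $K_{y'}$, we also have $p_{\sigma y'1\eta}\subseteq p_{\sigma y0\eta}$. By monotonicity,
\[
V(y,1)\cup V(y',1)\subseteq V(y,0).
\]
As the right-hand side is a function, $y$ and $y'$ cannot both succeed at $x$.

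Thus at each $x\in I_n$ at most half of the strings succeed. By averaging, some $y$ succeeds at no more than half of the $x\in I_n$. By \eqref{eq:stable}, the condition $\sigma y1\eta$ satisfies (b).
\end{proof}

Theorem \ref{thm:oracles} follows by applying Lemmas \ref{lem:decode} and \ref{lem:no-operator} to a $2$-generic $G\leq_T\emptyset''$. Note that $p_G$ never gives a wrong value. So the two definitions come apart on a description which only omits information.

\section{Coarse Reductions Without Dense Reductions}\label{sec:coarse}

\begin{theorem}\label{thm:coarse}
There are c.e.\ sets $A\ule{\kc}B$ such that $B$ is generically computable and $A$ is not densely computable. In particular, $A\notnle{\kod}B$.
\end{theorem}

The same contrast is at work here. All the changes we might make to $B$ on a block will lie in one small set, on which a generic algorithm can wait. Each corresponding change to $A$ will be small, which is enough for a coarse reduction, but it may occur anywhere in the block.

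\subsection{Machinery}

We first isolate a method of building generically computable sets, in the style of \cite[Theorems 2.22 and 2.26]{JS}. Fix a computable function $i(n)$ which takes every value infinitely often and satisfies $2i(n)\leq n$. Block $n$ belongs to \emph{strategy} $i(n)$. Let $H_n$ consist of the first $2^{n-i(n)}$ elements of $I_n$.

At stage $0$ each strategy \emph{opens} its least block. While block $n$ is open, its strategy carries out a search. If the search halts at stage $s>0$, the strategy chooses a set $F_n\subseteq H_n$, \emph{closes} block $n$, and opens its least block with index greater than both $n$ and $s$. We set $F_n=\emptyset$ if block $n$ is never closed.

\begin{lemma}\label{lem:wait}
If the searches and choices are uniformly effective then $\bigcup_nF_n$ is c.e.\ and generically computable.
\end{lemma}

\begin{proof}
The set is clearly c.e. If block $n$ is ever opened then it is opened by stage $n$, so we can decide whether this happens. Given $x\in I_n$, output $0$ if $x\notin H_n$ or block $n$ is never opened. Otherwise wait until the block is closed and output $F_n(x)$.

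All these answers are correct. We diverge on $I_n$ only if it stays open forever, and then only on a $2^{-i(n)}$ fraction of it. Each strategy has at most one such block, so these fractions tend to $0$.
\end{proof}

\subsection{Construction}

For $i=i(n)$, divide $I_n$ into $2^i$ equal intervals $J_{n,a}$ and divide $H_n$ into $2^i$ equal intervals $H_{n,a}$, where $a<2^i$.

With block $n$ open, strategy $i=\langle e,k\rangle$ waits until $\varphi_e$ has converged on at least half of $I_n$. If by then $\varphi_e$ has given non-zero values on at least a quarter of $I_n$, it sets $F_n=\emptyset$. Otherwise $\varphi_e$ has given the value $0$ on at least a quarter of $I_n$, and hence on at least a quarter of some $J_{n,a}$. For the least such $a$ the strategy sets $F_n=H_{n,a}$ and enumerates $J_{n,a}$ into $A$. Nothing else enters $A$, and $B=\bigcup_nF_n$.

\subsection{Verification}

\begin{proof}[Proof of Theorem \ref{thm:coarse}]
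Both sets are c.e., and $B$ is generically computable by Lemma \ref{lem:wait}.

Fix $e$. Whenever strategy $i=\langle e,k\rangle$ closes a block, $\varphi_e$ disagrees with $A$ on at least a $2^{-i-2}$ fraction of that block. So if any one of these strategies closes infinitely many blocks then $\varphi_e$ is not a dense description of $A$. Otherwise, for every $k$, strategy $\langle e,k\rangle$ has a block which stays open forever. Then there are infinitely many blocks on which $\varphi_e$ converges at fewer than half of the points, and we reach the same conclusion. Thus $A$ is not densely computable. As $B$ has a computable dense oracle, $A\notnle{\kod}B$.

Finally, let $q$ be a coarse description of $B$. On $I_n$ output the set $J_{n,a}$ for the least $a$ such that $q$ equals $1$ on more than half of $H_{n,a}$, and output the empty set if there is no such $a$. This output is always correct outside a $2^{1-i(n)}$ fraction of $I_n$. It is exactly correct if $q$ differs from $B$ on less than a $4^{-i(n)}/2$ fraction of $I_n$.

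So for each $k$ the output is exact on almost all blocks with $i(n)\leq k$, and is wrong on at most a $2^{-k}$ fraction of each block with $i(n)>k$. It is therefore a coarse description of $A$.
\end{proof}

\subsection{A Variation}

Jockusch and Schupp \cite[Theorem 2.26]{JS} built a set which is generically computable but not coarsely computable. To combine such a set with those of \S\ref{sec:oracles}, we need it to remain hard relative to $G$.

\begin{lemma}\label{lem:C}
There is a generically computable c.e.\ set $C$ such that no $2$-generic set computes a coarse description of $C$.
\end{lemma}

\begin{proof}
Let $\tau_0,\tau_1,\ldots$ be a computable list in which every binary string occurs infinitely often. We use the same machinery, now indexing the strategies by pairs $i=\langle e,\sigma\rangle$ with $\sigma\in2^{<\omega}$. If block $n$ is the $t$-th block it opens, the strategy searches for a string $\xi\succeq\sigma\tau_t$ such that $\Phi_e(\xi)$ converges on all of $H_n$. It then sets $F_n=\{x\in H_n:\Phi_e(\xi;x)=0\}$. Let $C=\bigcup_nF_n$. Lemma \ref{lem:wait} applies to $C$, and $\Phi_e(\xi)$ disagrees with $C$ everywhere on $H_n$.

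Suppose that $G$ is $2$-generic and $\Phi_e(G)$ is total. No initial segment of $G$ lies in the $\Sigma^0_2$ set
\[
\{\xi:\exists x\,\forall\xi'\succeq\xi\ \Phi_e(\xi';x){\uparrow}\},
\]
so some $\sigma\prec G$ has no extension in it. Every search by strategy $i=\langle e,\sigma\rangle$ therefore halts. For each $N$, the strings $\xi$ which it finds for blocks $n\geq N$ form a c.e.\ set dense above $\sigma$, and $G$ meets this set. Hence $\Phi_e(G)$ disagrees with $C$ on at least a $2^{-i}$ fraction of infinitely many blocks.
\end{proof}

\section{Realizing Every Pattern}\label{sec:patterns}

\begin{theorem}\label{thm:all}
For every closed $T$ there are arithmetical sets $A,B$ such that $A\ule{r}B$ for all $r\in T$ and $A\notnle{r}B$ for all $r\notin T$. Moreover, the implications between the ten reducibilities are exactly those generated by the following: uniform implies non-uniform and, in each version, $\ked$ implies $\kg$ and $\kd$ implies $\kod$.
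\end{theorem}

The last two sections let us control $\kc$, $\kd$ and $\kod$. These three ignore sets of density $0$ or $1$, so we are free to use such sets to control $\ked$ and $\kg$.

\subsection{Coding Into Small Sets}

The coding in the next lemma is due to Igusa \cite[\S2.2]{Ig2}. We include the proof because we also need it for effective dense descriptions.

\begin{lemma}\label{lem:M}
There is a set $M\leq_T\emptyset''$ of density $0$ with the following properties.
\begin{enumerate}
\item A single functional computes $\emptyset''$ from every effective dense description of $M$.
\item For each set $V$ c.e.\ in $\emptyset''$, a single enumeration operator takes every generic description of $M$ to $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b(k)$ be the least $s\geq k$ such that each of $\Phi_k(\emptyset;k)$ and $\Phi_k(\emptyset';k)$ either diverges or halts within $s$ steps. Then $b\leq_T\emptyset''$. From any function $u\geq b$ we can uniformly compute first $\emptyset'$ and then $\emptyset''$.

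Let $k(n)$ be the least $k$ with $n\leq b(k)$, so that $k(n)\leq n$ and $k(n)\to\infty$. Let $M$ consist of the first $2^{n-k(n)}$ elements of each $I_n$. Then $M\leq_T\emptyset''$ and $M$ has density $0$.

Let $p$ be a generic or effective dense description of $M$. Say that $n$ \emph{certifies} $k$ if $p$ takes the value $0$ on more than a $1-2^{-k}$ fraction of $I_n$. Every $k$ is certified by some $n$, since $p^{-1}(0)$ has density $1$. As $p$ gives no wrong values, if $n$ certifies $k$ then $k(n)>k$, and so $n>b(k)$. An effective dense description can search for certificates and thus compute a function $u\geq b$. This proves (1).

For (2), fix a procedure which enumerates $V$ from every $u\geq b$. Run it on all finite sequences $u$ such that $u(k)$ certifies $k$ for each $k<|u|$. Certification is witnessed by a finite part of $p$, so this defines an enumeration operator. Each such sequence extends to a total function $\geq b$, so the output is contained in $V$. There is an infinite sequence of certificates, so the output is all of $V$.
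\end{proof}

\begin{proposition}\label{prop:adjust}
Let $A,B\leq_T\emptyset''$. There are arithmetical sets $A_0,A_1,A_2,B^*$ such that $A_0,A_1,A_2$ are uniformly equivalent to $A$, and $B^*$ is uniformly equivalent to $B$, under each of $\kc$, $\kd$ and $\kod$, and
\[
A_0\ule{\ked}B^*,\qquad A_1\ule{\kg}B^*,\qquad A_1\notnle{\ked}B^*,\qquad A_2\notnle{\kg}B^*.
\]
\end{proposition}

\begin{proof}
By \cite[Theorem 2.22]{JS} there is a c.e.\ set of density $1$ with no computable subset of density $1$. Let $N_1$ be given by the relativization of this theorem to $\emptyset''$. Let $N_2$ consist of, for each $e$, the first element $\geq2^e$ (if any) to enter the $e$-th set c.e.\ in $\emptyset''$. Then $N_2$ has density $0$ and meets every infinite set c.e.\ in $\emptyset''$. Put
\[
B^*=B\oplus M,\qquad A_0=A,\qquad A_1=A\oplus N_1,\qquad A_2=A\oplus N_2 .
\]
The equivalences follow from Observation \ref{obs:basic}.

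Part (1) of Lemma \ref{lem:M} gives $A_0\ule{\ked}B^*$. The set $A_1$ has a generic description which is c.e.\ in $\emptyset''$, so part (2) gives $A_1\ule{\kg}B^*$.

For the negative claims, note that $B^*\leq_T\emptyset''$ is both an effective dense and a generic description of itself. An effective dense description of $A_1$ computable in $B^*$ would give a density $1$ subset of $N_1$ computable in $\emptyset''$. A generic description of $A_2$ enumeration reducible to $B^*$ would give an infinite set c.e.\ in $\emptyset''$ and disjoint from $N_2$. Both are impossible.
\end{proof}

\subsection{Uniformity}

The uniform and non-uniform versions of each reducibility are known to differ \cite{AHJ,DI,HJKS}. We need them all to differ on one pair, which a variant of the usual example provides.

\begin{lemma}\label{lem:nonuniform}
There are sets $A,B$ with $A\nle{r}B$ and $A\notule{r}B$ for all five kinds $r$.
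\end{lemma}

\begin{proof}
For $X\subseteq\omega$ let $B^X=\bigcup_{n\in X}I_n$, and let $A^X$ be the union of those $I_n$ for which $\#(X\cap[0,n])$ is odd. Any description of $B^X$ gives the value $X(n)$ on more than half of $I_n$ for almost all $n$. After supplying finitely many values, we can thus recover $X$ using only positive information. So $A^X\nle{r}B^X$ for all $X$ and $r$.

Fix $r$ and a functional or operator. The set $\mathcal{U}$ of $X$ for which it witnesses $A^X\ule{r}B^X$ is $\Pi^1_1$, and so has the Baire property. Suppose $\mathcal{U}$ is not meager. Then it is comeager above some string $\sigma$, and so contains two sets $X$ and $Y$ which differ exactly at $|\sigma|$. The sets $B^X$ and $B^Y$ differ finitely, so they share a description of kind $r$. The sets $A^X$ and $A^Y$ differ cofinitely, so they do not. This is a contradiction.

There are only countably many sets $\mathcal{U}$, so some $X$ lies outside all of them.
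\end{proof}

\subsection{Verification}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Let $G\leq_T\emptyset''$ be $2$-generic, let $A,B$ be the sets from Theorem \ref{thm:coarse}, and let $C$ be the set from Lemma \ref{lem:C}. Consider the following pairs, all computable in $\emptyset''$.
\[
\begin{array}{c|c}
\text{kinds} & \text{pair}\\ \hline
\kc,\kd,\kod & (\emptyset,\emptyset)\\
\kc,\kod & (A_G,B_G)\\
\kc & (A,B)\\
\kd,\kod & (C,\emptyset)\\
\kod & (A_G\oplus C,B_G)\\
\text{none} & (A,\emptyset)
\end{array}
\]
We claim that in each row the first set is uniformly reducible to the second for the listed kinds, and is not even non-uniformly reducible for the other kinds among $\kc,\kd,\kod$.

The first row is trivial. The second is given by Lemmas \ref{lem:decode} and \ref{lem:no-operator}, and the third by Theorem \ref{thm:coarse}. The fourth holds because $C$ is generically but not coarsely computable. In the fifth, both $A_G$ and $C$ are $\ule{\kod}B_G$, while $A_G\notnle{\kd}B_G$, and $C\notnle{\kc}B_G$ because $B_G\leq_TG$. The last row holds because $A$ is not densely computable.

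Given a closed $T$, take the row for $T\cap\{\kc,\kd,\kod\}$ and apply Proposition \ref{prop:adjust} to it. Use $(A_0,B^*)$, $(A_1,B^*)$ or $(A_2,B^*)$ according as $T\cap\{\ked,\kg\}$ is $\{\ked,\kg\}$, $\{\kg\}$ or empty. By Theorem \ref{thm:ed-g}, this pair is as required.

For the moreover claim, the listed implications hold by Theorem \ref{thm:ed-g} and Observation \ref{obs:basic}. Conversely, suppose that some version of $r$ implies some version of $r'$. Applying the first claim to the least closed set containing $r$ shows that either $r=r'$ or $(r,r')$ is $(\ked,\kg)$ or $(\kd,\kod)$. By Lemma \ref{lem:nonuniform}, no non-uniform version implies a uniform one. All the remaining cases are generated by the listed implications.
\end{proof}

We finish by comparing our ten reducibilities with the other ones in \cite{DI}. Mod-finite, cofinite, mod-recursive and use-bounded-from-below reducibility all lie between $\leq_1$ and $\leq_T$ by \cite[Theorem 3.1]{DI}. Let $Y$ fail to be densely computable and let $Y^*=\{2^n:n\in Y\}$. Then $Y\leq_1Y^*$, but $Y$ reduces to $Y^*$ in none of our ten senses. Also $Y^*\nleq_T\emptyset$, but $Y^*$ reduces to $\emptyset$ in all ten.

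The remaining notion is infinite-information reducibility, which asks us to produce infinitely many correct values from any infinitely many correct values. In this sense $Y\oplus\emptyset$ reduces to $\emptyset$, while a bi-immune set $X$ does not reduce to $X\oplus\emptyset$. In each of our ten senses the opposite holds. So none of these notions implies, or is implied by, any of ours.

\section{Future Directions}

Theorem \ref{thm:all} determines all implications between two reducibilities. It also determines all Boolean relations among the five uniform ones, and among the five non-uniform ones. We have not determined the relations whose hypotheses mix the two versions.

\begin{question}
Of the sets of our ten reducibilities, $108$ are closed under implication. Is each of them realized by a pair of sets? For instance, do $A\ule{\kc}B$ and $A\nle{\kod}B$ together imply $A\ule{\kod}B$?
\end{question}

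The witnesses in Theorem \ref{thm:coarse} are c.e., but those in Theorem \ref{thm:oracles} come from a generic.

\begin{question}
Do the two definitions of dense reducibility agree on the c.e.\ sets? Are the two degree structures they define elementarily equivalent?
\end{question}

Finally, coarse reducibility is arithmetical \cite{Ger}, whereas uniform generic reducibility \cite{Ig2} and non-uniform effective dense reducibility on $\omega^\omega$ \cite{Ger} are $\Pi^1_1$ complete.

\begin{question}
What is the complexity of dense reducibility, and does the answer depend on which definition is used?
\end{question}

\begin{thebibliography}{99}

\bibitem{AHJ} E. P. Astor, D. R. Hirschfeldt and C. G. Jockusch, Jr., \emph{Dense computability, upper cones, and minimal pairs}, Computability 8 (2019), 155--177. arXiv:1811.07172.

\bibitem{Bou} P. T. Boufounos, \emph{Universal rate-efficient scalar quantization}, IEEE Trans. Inform. Theory 58 (2012), 1861--1872.

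\bibitem{DIIM} M. Datar, N. Immorlica, P. Indyk and V. S. Mirrokni, \emph{Locality-sensitive hashing scheme based on $p$-stable distributions}, Proc. 20th Symposium on Computational Geometry (2004), 253--262.

\bibitem{DI} D. D. Dzhafarov and G. Igusa, \emph{Notions of robust information coding}, Computability 6 (2017), 105--124. arXiv:1406.2982.

\bibitem{Ger} P. M. Gerdes, \emph{Comparing notions of dense computability on $\omega^\omega$ and $2^\omega$}, arXiv:2508.06925 (2025).

\bibitem{Hir} D. R. Hirschfeldt, \emph{A minimal pair in the generic degrees}, J. Symbolic Logic 85 (2020), 531--537. arXiv:1910.05825.

\bibitem{HJKS} D. R. Hirschfeldt, C. G. Jockusch, Jr., R. Kuyper and P. E. Schupp, \emph{Coarse reducibility and algorithmic randomness}, J. Symbolic Logic 81 (2016), 1028--1046. arXiv:1505.01707.

\bibitem{Ig1} G. Igusa, \emph{Nonexistence of minimal pairs for generic computability}, J. Symbolic Logic 78 (2013), 511--522. arXiv:1202.2560.

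\bibitem{Ig2} G. Igusa, \emph{The generic degrees of density-1 sets, and a characterization of the hyperarithmetic reals}, J. Symbolic Logic 80 (2015), 1290--1314. arXiv:1402.3747.

\bibitem{JS} C. G. Jockusch, Jr. and P. E. Schupp, \emph{Generic computability, Turing degrees, and asymptotic density}, J. London Math. Soc. 85 (2012), 472--490.

\bibitem{KMSS} I. Kapovich, A. Myasnikov, P. Schupp and V. Shpilrain, \emph{Generic-case complexity, decision problems in group theory, and random walks}, J. Algebra 264 (2003), 665--694.

\bibitem{Roy} T. Royer, \emph{Asymptotic Notions of Computability}, Ph.D. thesis, University of Chicago, 2025.

\end{thebibliography}

\end{document}
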